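\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}

\title{The Approximation Threshold for Unweighted\\ Scheduling of Split Intervals is $t/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of selecting as many non-overlapping jobs as possible when each job occupies up to $t$ intervals of time. Equivalently, we seek a maximum independent set in a $t$-interval graph. Our main tool is a rounding theorem that beats the Tur\'an bound by a factor of almost four for fractional solutions that obey the rank inequalities of constant order. We determine the approximability of the problem asymptotically. For every $\eps>0$ and all sufficiently large $t$:
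\begin{itemize}
\item[-] We give a deterministic polynomial-time $(\frac12+\eps)t$-approximation algorithm. The best previous ratio was $2t$.
\item[-] We show that no polynomial-time algorithm has ratio $(\frac12-\eps)t$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$. The best previous lower bound was $(\frac1{12}-\eps)t$.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

We study a single resource that is requested by $n$ jobs. Job $v$ needs the resource during a set $J_v\subseteq\mathbb R$, which is a union of at most $t$ intervals. A job is either accepted in full or rejected, and accepted jobs may not overlap. The goal is to accept as many jobs as possible. This is the maximum independent set problem in the intersection graph of the sets $J_v$, which is called a \emph{$t$-interval graph}. It is the unweighted form of the problem of \emph{scheduling split intervals} \cite{BHNSS}.

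For $t=1$ a greedy algorithm is optimal. For larger $t$ the problem contains $t$-set packing, in which every interval is a single point. It also contains the selection of non-overlapping local alignments in sequence comparison \cite{BNR} and the job interval selection problem \cite{Spieksma}. It is APX-hard for every $t\ge2$ \cite{BHNSS}.

The best ratio attainable in polynomial time is known to be linear in $t$, but the published upper and lower bounds differ by a factor of $24$. We close this gap.

\subsection{Main Results}

We prove two theorems, which Table~\ref{tab:results} compares with earlier work.

\begin{theorem}\label{thm:alg}
For every $\eps>0$ there are constants $t_0$ and $C$ such that the following holds for all $t\ge t_0$. Maximum independent set in $t$-interval graphs has a deterministic $(\frac12+\eps)t$-approximation algorithm that runs in time $N^{C}$ on inputs of size $N$.
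\end{theorem}

\paragraph{Related Work.} Bar-Yehuda, Halld\'orsson, Naor, Shachnai and Shapira \cite{BHNSS} gave a $2t$-approximation, even with weights, in the paper that introduced fractional local ratio. We know of no better published ratio for general $t$, even without weights. Local search gives better ratios for set packing \cite{Cygan} and for graphs with no large induced star \cite{Berman,CGM}. Those results do not apply here, because one long interval can meet arbitrarily many disjoint short ones.

\begin{theorem}\label{thm:hard}
For every $\eps>0$ and all sufficiently large $t$, maximum independent set in $t$-interval graphs has no polynomial-time $(\frac12-\eps)t$-approximation algorithm unless $\mathrm{NP}\subseteq\mathrm{BPP}$. This holds even if the intervals are given in the input.
\end{theorem}

\paragraph{Related Work.} The previous lower bounds of linear or near-linear order come from $t$-dimensional matching. Hazan, Safra and Schwartz \cite{HSS} proved hardness $\Omega(t/\log t)$. Lee, Svensson and Thiery \cite{LST} raised this to $(\frac1{12}-\eps)t$ under the assumption $\mathrm{NP}\not\subseteq\mathrm{BPP}$. Since $t$-set packing has a $(\frac{t+1}3+\eps)$-approximation \cite{Cygan}, Theorem~\ref{thm:hard} shows that for large $t$, split intervals are strictly harder to pack than sets of size $t$.

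\begin{remark}
The results are asymptotic in $t$. The constant $t_0$ in our proof is very large, and we claim no improvement for small $t$. The exponent $C$ depends on $\eps$ but not on $t$. Theorem~\ref{thm:hard} also applies to weighted jobs, but Theorem~\ref{thm:alg} does not.
\end{remark}

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\toprule
 & Prior work & This paper\\
\midrule
Approximation & $2t$ \cite{BHNSS} & $(\frac12+\eps)t$\\
\addlinespace
Inapproximability & $(\frac1{12}-\eps)t$ \cite{LST} & $(\frac12-\eps)t$\\
\bottomrule
\end{tabular}
\caption{Maximum independent set in $t$-interval graphs, for large $t$. Both lower bounds assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$.}
\label{tab:results}
\end{table}

\subsection{Overview of Proof Technique}

This subsection is informal and ignores lower-order terms.

Let $x$ solve the natural linear program, and regard $x_v$ as the mass of vertex $v$. The starting point, due to \cite{BHNSS}, is that the average mass $D$ of a neighborhood is at most $2t$. The greedy proof of Tur\'an's theorem then gives an independent set of size $x(V)/D$. We need to gain a factor of four.

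As in Shearer's bound for triangle-free graphs \cite{Shearer}, we track the potential $x(U)/D$ of the remaining vertex set $U$. Shearer's argument selects one vertex at a time. Our graphs are full of triangles, so we select a whole independent set $S$ of constant size and delete its closed neighborhood $R$. Suppose that every vertex has degree $D$. Two numbers describe the step:
\begin{itemize}
\item the expansion $r=x(R)/(D|S|)$, and
\item the fraction $q$ of the edges at $R$ that leave $R$.
\end{itemize}
Deleting $R$ removes mass, but it also lowers the degrees of the survivors. The net loss in potential is $r(1-q)$ per selected vertex.

If $q\ge r$, this loss is at most $r(1-r)\le\frac14$, which is what we want. If $q<r$, we discard $S$ and look for a much larger independent set $S'$ \emph{inside $R$}. The neighborhood of $S'$ consists of part of $R$, whose mass is now negligible, and of mass $qD$ outside $R$ per vertex of $S'$. So the expansion falls from $r$ to $q$. It cannot fall forever, and after a constant number of rounds we reach a set with loss about $\frac14$.

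The set $S'$ may fail to exist. In that case we have found a set of large mass and small independence number. This is a valid inequality that $x$ violates, and we pass it to the ellipsoid method. This use of a rounding algorithm as a separation oracle follows Carr, Fleischer, Leung and Phillips \cite{CFLP}. To handle unequal degrees, we change the exponent of $D$ in the potential slightly and delete vertices of high degree.

For the lower bound we start from 2-CSPs of degree $d$, which are hard to approximate within about $d/2$ \cite{LM,MZ}. We pass to the FGLSS graph \cite{FGLSS}, as was done for graphs with no large induced star in \cite{DFRR,LM}. The new step is a representation of this graph with only $d+4$ intervals per vertex. Each pair of constraints on a common variable is paid for by just one of the two, with one point. This adapts the orientation argument by which Griggs and West \cite{GW} represented graphs of bounded degree.

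\subsection{Other Related Work}

Butman, Hermelin, Lewenstein and Rawitz \cite{BHLR} studied vertex cover, domination and clique in $t$-interval graphs. Chekuri and Inamdar \cite{CI} improved the ratio for domination and treated unions of pseudo-disks. Approximation algorithms for independent set have also been given for the larger classes of $t$-subtree graphs \cite{HR} and $t$-perfectly orientable graphs \cite{KT}. Appendix~\ref{app:general} extends Theorem~\ref{thm:alg} to both classes. It also shows that the algorithm needs only the graph, not the intervals.

\section{Preliminaries}

\subsection{Basic Notation}

Let $G=(V,E)$ be a graph with $n$ vertices. We write $N[v]$ for the closed neighborhood of $v$, and $N[S]=\bigcup_{v\in S}N[v]$. For $W\subseteq V$, let $\alpha(W)$ be the largest size of an independent subset of $W$. An algorithm is a $\rho$-approximation if it always returns an independent set of size at least $\alpha(V)/\rho$.

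For $x\in[0,1]^V$ and $A,B\subseteq V$, put
\[
x(A)=\sum_{a\in A}x_a,
\qquad
e(A,B)=\sum_{a\in A}\ \sum_{b\in B\cap N[a]}x_ax_b .
\]
The form $e$ is symmetric, and it includes the terms with $a=b$.

\subsection{Split Intervals}

An instance assigns to every $v\in V$ a set $J_v$ that is a union of at most $t$ closed intervals. Single points count as intervals. Two distinct vertices $u,v$ are adjacent if $J_u\cap J_v\ne\emptyset$. Let $L_v$ be the set of left endpoints of the intervals of $v$. For a point $p$, let $K_p=\{v:p\in J_v\}$. The indicator vector of every independent set satisfies the \emph{point constraints}
\begin{equation}\label{eq:point}
x(K_p)\le1\qquad\text{for all }p\in\textstyle\bigcup_vL_v .
\end{equation}

\subsection{Sparse Vectors and Rank Inequalities}

\begin{definition}
A vector $x\in[0,1]^V$ is \emph{$\Delta$-sparse} if $e(U,U)\le\Delta\,x(U)$ for all $U\subseteq V$.
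\end{definition}

The next lemma is the counting argument of \cite{BHNSS}.

\begin{lemma}\label{lem:sparse}
In a $t$-interval graph, every $x\in[0,1]^V$ that satisfies \eqref{eq:point} is $2t$-sparse.
\end{lemma}
\begin{proof}
If two closed intervals meet, one contains the left endpoint of the other. So whenever $b\in N[a]$, either $b\in K_p$ for some $p\in L_a$, or $a\in K_p$ for some $p\in L_b$. Hence
\[
e(U,U)\le2\sum_{a\in U}x_a\sum_{p\in L_a}x(K_p)\le2t\,x(U).\qedhere
\]
\end{proof}

\begin{definition}
A \emph{rank inequality of order $s$} is an inequality $x(W)\le\alpha(W)$, where $W\subseteq V$ and $\alpha(W)<s$.
\end{definition}

Indicator vectors of independent sets satisfy all rank inequalities. Given $W$, we can decide whether $\alpha(W)<s$, and compute $\alpha(W)$ if so, in time $n^{O(s)}$. There can be exponentially many such sets $W$, and we never need to test them all.

\subsection{Bounded-Degree 2-CSPs}

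An instance of Max 2-CSP has a set of variables, a finite alphabet, and a list of constraints. Each constraint names two distinct variables and a set of allowed pairs of labels for them. The goal is to label the variables so as to satisfy as many constraints as possible. The instance has \emph{degree $d$} if every variable lies in at most $d$ constraints.

Lee and Manurangsi \cite{LM} proved the following theorem under the Unique Games Conjecture. Minzer and Zheng \cite{MZ} removed that assumption.

\begin{theorem}[\cite{LM,MZ}]\label{thm:csp}
For every $\delta>0$ and all sufficiently large $d$, Max 2-CSP of degree $d$ has no polynomial-time $(\frac12-\delta)d$-approximation algorithm unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{theorem}

\section{Cheap Independent Sets}\label{sec:cheap}

This section shows how to carry out one step of the rounding. Fix $\gamma\le\frac1{20}$ with $1/\gamma$ a positive integer, and set
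\begin{equation}\label{eq:params}
\ell=\frac2\gamma,\qquad
s=\ell^{\,\ell},\qquad
\eta=\Bigl(\frac\gamma{96}\Bigr)^{\ell+1},\qquad
c=\frac4{(1+6\gamma)^2}.
\end{equation}
Note that $2\eta\le\gamma$ and $1/\eta\ge64/\gamma^2$.

Let $x\in[0,1]^V$ be rational, and let $U$ be a nonempty set of vertices of positive mass. Define the degrees and the average degree in $U$ by
\[
d(v)=x(N[v]\cap U),
\qquad
D=\frac{e(U,U)}{x(U)}=\frac1{x(U)}\sum_{v\in U}x_v\,d(v)>0 .
\]

\begin{definition}
The \emph{cost} of a set $R\subseteq U$ is
\begin{equation}\label{eq:cost}
\lambda(R)=(2-\eta)\,x(R)-(1-\eta)\,\frac{e(R,U)+e(R,U\setminus R)}{D}.
\end{equation}
\end{definition}

Section~\ref{sec:round} shows that the cost bounds the loss in potential when $R$ is deleted. Clearly $\lambda(R)\le2x(R)$.

\begin{theorem}[Cheap Set Theorem]\label{thm:cheap}
Suppose that $D\ge1/\eta$ and that $d(v)\le(1+2\eta)D$ for all $v\in U$. Then in time $n^{O(s)}$ times a polynomial in the encoding length of $x$, we can find one of the following:
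\begin{description}
\item[\normalfont\textsc{Cheap Set.}] A nonempty independent set $S\subseteq U$ with $\lambda(N[S]\cap U)\le D|S|/c$.
\item[\normalfont\textsc{Violation.}] A rank inequality of order $s$ that $x$ violates.
\end{description}
\end{theorem}

\begin{proof}
We first mark the vertices of low degree, and then the vertices that are close to too many marked ones. Let
\[
B_0=\{v\in U:d(v)<(1-\gamma)D\},
\qquad
B_{j+1}=B_j\cup\Bigl\{v\in U:x(N[v]\cap B_j)>\frac{\gamma D}{32}\Bigr\}.
\]

\begin{claim}\label{cl:marked}
$B_\ell\ne U$.
\end{claim}
\begin{proof}
We have $\sum_{v\in U}x_v\bigl((1+2\eta)D-d(v)\bigr)=2\eta D\,x(U)$. Every term is nonnegative, and the term of a vertex $v\in B_0$ is at least $\gamma Dx_v$. Therefore $x(B_0)\le(2\eta/\gamma)\,x(U)$.

Next, $\sum_{v\in U}x_v\,x(N[v]\cap B_j)=e(B_j,U)\le2D\,x(B_j)$. By Markov's inequality,
\[
x(B_{j+1})\le\Bigl(1+\frac{64}\gamma\Bigr)x(B_j)\le\frac{96}\gamma\,x(B_j).
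\]
So $x(B_\ell)\le(96/\gamma)^\ell(2\eta/\gamma)\,x(U)=x(U)/48$.
\end{proof}

For a nonempty independent set $S\subseteq U$, write $R=N[S]\cap U$ and define
\[
r=r(S)=\frac{x(R)}{D|S|},
\qquad
q=q(S)=\frac{e(R,U\setminus R)}{D\,x(R)} .
\]
The degree bound gives $0<r\le1+2\eta\le2$ and $0\le q\le1+2\eta$. Call $S$ \emph{cheap} if $\lambda(R)\le D|S|/c$.

If $r\le\frac18$, then $\lambda(R)\le2x(R)\le D|S|/4$, so $S$ is cheap. In the next two claims we assume
\begin{equation}\label{eq:assume}
r>\tfrac18\qquad\text{and}\qquad S\cap B_j=\emptyset\ \text{ for some }j\ge1 .
\end{equation}
By the definition of $B_j$, this implies
\begin{equation}\label{eq:fewbad}
x(R\cap B_{j-1})\le\sum_{v\in S}x(N[v]\cap B_{j-1})\le\frac{\gamma D|S|}{32}\le\frac\gamma4\,x(R).
\end{equation}

\begin{claim}\label{cl:stop}
If \eqref{eq:assume} holds and $q\ge r-3\gamma$, then $S$ is cheap.
\end{claim}
\begin{proof}
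Since $B_0\subseteq B_{j-1}$, inequality \eqref{eq:fewbad} gives
\[
e(R,U)\ge(1-\gamma)D\,x(R\setminus B_0)\ge(1-\gamma)\Bigl(1-\frac\gamma4\Bigr)D\,x(R)\ge(1-2\gamma)D\,x(R).
\]
Substituting this and $q\ge r-3\gamma$ into \eqref{eq:cost}, we get
\begin{align*}
\lambda(R)&\le x(R)\bigl[(2-\eta)-(1-\eta)(1+r-5\gamma)\bigr]\\
&=x(R)\bigl[1-(1-\eta)(r-5\gamma)\bigr]\\
&\le x(R)\,(1+6\gamma-r).
\end{align*}
The last step uses $\eta r\le2\eta\le\gamma$. Finally, $x(R)=rD|S|$ and $r(1+6\gamma-r)\le(1+6\gamma)^2/4=1/c$.
\end{proof}

\begin{claim}\label{cl:grow}
Suppose that \eqref{eq:assume} holds and $q<r-3\gamma$. Let
\[
W=\bigl\{u\in R\setminus B_{j-1}:\ x\bigl(N[u]\cap(U\setminus R)\bigr)\le(q+\gamma)D\bigr\}.
\]
Then $x(W)\ge\ell|S|$. Moreover, every independent set $S'\subseteq W$ of size $\ell|S|$ has $r(S')<r-\gamma$.
\end{claim}
\begin{proof}
Choose $u\in R$ with probability proportional to $x_u$. The mean of $x(N[u]\cap(U\setminus R))$ is $qD$. By Markov's inequality, this quantity is at most $(q+\gamma)D$ with probability at least $\gamma/(q+\gamma)\ge\gamma/2$. Together with \eqref{eq:fewbad}, this gives
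\[
x(W)\ge\frac\gamma4\,x(R)\ge\frac{\gamma D|S|}{32}\ge\frac2\gamma|S|=\ell|S|,
\]
where we used $r>\frac18$ and $D\ge64/\gamma^2$.

For the second statement, note that $x(R)\le2D|S|=\gamma D|S'|$. Splitting the neighborhood of $S'$ into the part inside $R$ and the part outside, we obtain
\[
x(N[S']\cap U)\le x(R)+(q+\gamma)D|S'|\le(q+2\gamma)D|S'| .
\]
Hence $r(S')\le q+2\gamma<r-\gamma$.
\end{proof}

We now describe the search. By Claim~\ref{cl:marked} there is a vertex $v\in U\setminus B_\ell$. Start from $S_0=\{v\}$. We maintain an independent set $S_i\subseteq U$ with
\begin{equation}\label{eq:invariant}
|S_i|=\ell^{\,i},\qquad S_i\cap B_{\ell-i}=\emptyset,\qquad r(S_i)\le2-i\gamma .
\end{equation}
Since $r(S_i)>0$, the last condition forces $i<\ell$. In particular $j=\ell-i$ is at least $1$.

If $r(S_i)\le\frac18$ or $q(S_i)\ge r(S_i)-3\gamma$, then $S_i$ is cheap, and we return it. Otherwise we form the set $W$ of Claim~\ref{cl:grow} and search it exhaustively for an independent set of size $\ell^{\,i+1}\le s$.
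\begin{itemize}
\item If there is none, then $\alpha(W)<\ell^{\,i+1}\le x(W)$. So $x$ violates the rank inequality of $W$, which has order $s$, and we return this inequality.
\item If there is one, we call it $S_{i+1}$. It satisfies \eqref{eq:invariant} by Claim~\ref{cl:grow} and the definition of $W$.
\end{itemize}
The search ends within $\ell$ rounds, and each round examines $n^{O(s)}$ sets.
\end{proof}

\section{Rounding Theorem}\label{sec:round}

We now apply Theorem~\ref{thm:cheap} repeatedly. The result holds in arbitrary graphs. The constants are those of \eqref{eq:params}, and we put $\Delta_0=8^{1/\eta}/\eta$.

\begin{theorem}[Rounding Theorem]\label{thm:round}
Let $G$ be a graph, let $\Delta\ge\Delta_0$, and let $x\in[0,1]^V$ be rational and $\Delta$-sparse. In time $n^{O(s)}$ times a polynomial in the encoding length of $x$, a deterministic algorithm finds one of the following:
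\begin{description}
\item[\normalfont\textsc{Independent Set.}] An independent set of size at least $c\,x(V)/\Delta$.
\item[\normalfont\textsc{Violation.}] A rank inequality of order $s$ that $x$ violates.
\end{description}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:round}}

\paragraph{Algorithm.} Start with $I=\emptyset$ and $U=\{v:x_v>0\}$. While $U\neq\emptyset$, compute $d(\cdot)$ and $D$ for the current set $U$, and perform the first step below that applies.
\begin{enumerate}
\item If $D<1/\eta$, choose $v\in U$ with $d(v)\le D$. Add $v$ to $I$ and delete $N[v]$ from $U$.
\item If some $v\in U$ has $d(v)>(1+2\eta)D$, delete $v$ from $U$.
\item Otherwise apply Theorem~\ref{thm:cheap}. If it returns a violated inequality, stop and return that inequality. If it returns a set $S$, add $S$ to $I$ and delete $N[S]$ from $U$.
\end{enumerate}
When $U$ is empty, return $I$.

The vertex in Step~1 exists because $D$ is an average of the degrees. The set $I$ is always independent. Every iteration shrinks $U$, so there are at most $n$ iterations. It remains to bound $|I|$ when no violation is found.

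\paragraph{Potential.} For $z>0$ let
\[
f(z)=\frac cz\Bigl(\frac z\Delta\Bigr)^{\eta}.
\]
This function is convex and decreasing. Define
\[
\Phi(U)=x(U)\,f\Bigl(\frac{e(U,U)}{x(U)}\Bigr),\qquad\Phi(\emptyset)=0 .
\]
The potential is used only in the analysis. Since $x$ is $\Delta$-sparse, we have $D\le\Delta$ in every iteration. This has two consequences. First,
\begin{equation}\label{eq:fD}
D\,f(D)=c\,(D/\Delta)^\eta\le c .
\end{equation}
Second, the initial potential is at least $x(V)f(\Delta)=c\,x(V)/\Delta$.

\begin{claim}\label{cl:tangent}
For every $R\subseteq U$, we have $\Phi(U)-\Phi(U\setminus R)\le f(D)\,\lambda(R)$.
\end{claim}
\begin{proof}
We have $f'(D)=-(1-\eta)f(D)/D$. By convexity, for every $z>0$,
\[
f(z)\ge f(D)\Bigl((2-\eta)-(1-\eta)\frac zD\Bigr),
\]
with equality at $z=D$. So every $U'\subseteq U$ satisfies
\[
\Phi(U')\ge f(D)\Bigl((2-\eta)\,x(U')-(1-\eta)\frac{e(U',U')}D\Bigr),
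\]
with equality for $U'=U$. For $U'=\emptyset$ both sides are zero. Take $U'=U\setminus R$ and subtract. The claim follows from the identity
\[
e(U,U)-e(U\setminus R,U\setminus R)=e(R,U)+e(R,U\setminus R).\qedhere
\]
\end{proof}

We check that no step decreases $|I|+\Phi(U)$.

\paragraph{Step 1.} Here $R=N[v]\cap U$ has $\lambda(R)\le2d(v)\le2D$. By Claim~\ref{cl:tangent}, the potential falls by at most
\[
2D\,f(D)=2c\Bigl(\frac D\Delta\Bigr)^\eta\le8\Bigl(\frac1{\eta\Delta_0}\Bigr)^\eta=1 .
\]
Meanwhile $|I|$ grows by one.

\paragraph{Step 2.} Here $R=\{v\}$ and $e(R,U)+e(R,U\setminus R)=x_v(2d(v)-x_v)$. Step~1 did not apply, so $x_v\le1\le\eta D$. Thus $2d(v)-x_v\ge(2+3\eta)D$, and
\[
\lambda(R)\le x_v\bigl[(2-\eta)-(1-\eta)(2+3\eta)\bigr]=x_v\,(3\eta^2-2\eta)\le0 .
\]
The potential does not fall.

\paragraph{Step 3.} Steps 1 and 2 did not apply, so the hypotheses of Theorem~\ref{thm:cheap} hold. By Claim~\ref{cl:tangent} and \eqref{eq:fD}, the potential falls by at most $f(D)\,D|S|/c\le|S|$. Meanwhile $|I|$ grows by $|S|$.

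\medskip
The final potential is zero. Therefore the returned set has size at least the initial potential, which is at least $c\,x(V)/\Delta$. \qed

\section{Approximation Algorithm}

We combine the Rounding Theorem with the ellipsoid method, in the following form \cite[Chapter~6]{GLS}. Let $P\subseteq\mathbb R^n$ be defined by inequalities of encoding length at most $\varphi$. Suppose an oracle, given a rational point, either confirms that it lies in $P$ or returns a violated inequality from the description. Then in time polynomial in $n$ and $\varphi$, counting oracle calls, one can find a point of $P$ or establish that $P$ is empty.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Choose $\gamma\le\min\{\eps/7,1/20\}$ with $1/\gamma$ an integer, and let $t_0=\Delta_0/2$. For $k\in\{1,\dots,n\}$, let $P_k$ be the set of all $x\in[0,1]^V$ that satisfy
\begin{itemize}
\item[(i)] $x(V)\ge k$,
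\item[(ii)] the point constraints \eqref{eq:point}, and
\item[(iii)] all rank inequalities of order $s$.
\end{itemize}
Every inequality here has coefficients in $\{0,1\}$ and an integer right-hand side of at most $n$.

Run the ellipsoid method on $P_k$ and answer each query $x$ as follows. First test $x\in[0,1]^V$, (i) and (ii), and return a violated inequality if there is one. If there is none, then $x$ is $2t$-sparse by Lemma~\ref{lem:sparse}, and we apply Theorem~\ref{thm:round} with $\Delta=2t$. If it finds a violated rank inequality, we return that inequality. Otherwise it finds an independent set of size at least $ck/(2t)$, and we end the run with this set.

If the method itself outputs a point of $P_k$, we apply Theorem~\ref{thm:round} to that point. It cannot find a violation, so it again gives an independent set of size at least $ck/(2t)$.

We do this for every $k$ and output the largest independent set found. For $k=\alpha(V)$, the polytope $P_k$ contains the indicator vector of a maximum independent set. All our answers are valid for $P_k$, so this run cannot report that $P_k$ is empty. It therefore yields an independent set of size at least $c\,\alpha(V)/(2t)$. The approximation ratio is at most
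\[
\frac{2t}c=\frac{(1+6\gamma)^2}2\,t=\Bigl(\frac12+6\gamma+18\gamma^2\Bigr)t\le\Bigl(\frac12+\eps\Bigr)t .
\]
The running time is $N^{O(s)}$, and $s$ depends only on $\eps$.
\end{proof}

\section{Hardness of Approximation}

The lower bound follows from a reduction that preserves the optimum exactly.

\begin{lemma}\label{lem:reduction}
Given a Max 2-CSP instance of degree $d$, we can construct in polynomial time a $(d+4)$-interval graph, together with its intervals, that has the following properties.
\begin{description}
\item[\normalfont\textsc{Completeness.}] If some labeling satisfies $k$ constraints, then the graph has an independent set of size $k$.
\item[\normalfont\textsc{Soundness.}] From an independent set of size $k$, we can compute in polynomial time a labeling that satisfies at least $k$ constraints.
\end{description}
\end{lemma}

\begin{proof}
Let the alphabet be $\{1,\dots,m\}$.

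\paragraph{Graph.} We use the FGLSS graph \cite{FGLSS}. It has one vertex $z$ for each constraint $g$ and each pair of labels that $g$ allows. We say that $z$ \emph{belongs to} $g$, and for a variable $u$ of $g$ we write $z(u)$ for the label that $z$ gives to $u$. Two vertices are adjacent if they give different labels to a common variable. In particular, distinct vertices that belong to the same constraint are adjacent.

A labeling selects one vertex from each constraint it satisfies, and these vertices are independent. Conversely, the vertices of an independent set belong to distinct constraints and agree on common variables. Any labeling that extends their labels satisfies all of those constraints. This proves completeness and soundness.

\paragraph{Intervals.} For each variable $u$, choose a tournament $T_u$ on the constraints that contain $u$, with all out-degrees at most $\lfloor d/2\rfloor$. To obtain one, place the $d_u\le d$ constraints on a cycle and direct an arc from each to the next $\lfloor(d_u-1)/2\rfloor$. If $d_u$ is even, orient the antipodal pairs arbitrarily.

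For each constraint $g$ and each variable $u$ of $g$, reserve a \emph{block} $[o,o+m]$ of the line, where $o=o(u,g)$. Distinct blocks are disjoint. For a label $a$, call the open interval $(o+a-1,o+a)$ \emph{cell $a$} of the block.

Let $z$ belong to $g$. For each of the two variables $u$ of $g$, the set $J_z$ contains:
\begin{itemize}
\item[(a)] the block of $(u,g)$ with cell $z(u)$ removed, which is a union of two closed intervals;
\item[(b)] for each arc $g\to g'$ of $T_u$, one point in cell $z(u)$ of the block of $(u,g')$.
\end{itemize}
All points of type (b) are chosen distinct. So $J_z$ consists of at most $2(2+\lfloor d/2\rfloor)\le d+4$ intervals.

\paragraph{Intersections.} Consider the block of $(u,g')$. Two parts of type (a) in this block always meet, since both contain its left end. They come from vertices of $g'$, which are adjacent. Two points of type (b) never meet. A type (b) point of $z$ lies in the type (a) part of $z'$ exactly when $z(u)\ne z'(u)$, and in that case $z$ and $z'$ are adjacent. Thus every intersection corresponds to an edge.

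Conversely, let $z$ and $z'$ be adjacent, and let them belong to $g$ and $g'$. If $g=g'$, their type (a) parts meet. Otherwise $g$ and $g'$ share a variable $u$ with $z(u)\ne z'(u)$. By symmetry we may assume that $T_u$ contains the arc $g\to g'$. Then $J_z$ and $J_{z'}$ meet in the block of $(u,g')$. So the intersection graph of the sets $J_z$ is exactly the FGLSS graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We may assume $\eps<\frac12$. Put $d=t-4$. By Lemma~\ref{lem:reduction}, a $(\frac12-\eps)t$-approximation for $t$-interval graphs gives the same ratio for Max 2-CSP of degree $d$. For $t\ge4/\eps$ we have
\[
\Bigl(\frac12-\eps\Bigr)t\le\Bigl(\frac12-\frac\eps2\Bigr)d .
\]
Theorem~\ref{thm:csp} with $\delta=\eps/2$ completes the proof.
\end{proof}

\section{Conclusion and Future Work}

We have shown that the best polynomial-time ratio for packing $t$-intervals is $(\frac12\pm o(1))t$, assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$. The algorithm uses the geometry only through Lemma~\ref{lem:sparse}. The factor of four comes from the inequality $r(1-r)\le\frac14$, and Theorem~\ref{thm:hard} shows that it cannot be improved.

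Two questions remain. The first is whether weighted jobs have the same threshold. Our search moves from a set to its neighbors, and with weights these may be far lighter than the vertices they block. The second is the threshold for small $t$, starting with $t=2$.

\appendix

\section{Generalizations of the Algorithm}\label{app:general}

A graph is \emph{$t$-perfectly orientable} if its edges can be oriented so that the out-neighbors of each vertex are covered by $t$ cliques \cite{KT}. Every $t$-interval graph has this property: orient each edge from $a$ to $b$ so that $J_b$ contains a point of $L_a$. The same holds for intersection graphs of unions of $t$ subtrees of a rooted tree, with the top nodes of the subtrees in place of left endpoints. So Theorem~\ref{thm:hard} applies to these larger classes, and the following theorem matches it.

\begin{theorem}
For every $\eps>0$ and all sufficiently large $t$, maximum independent set in $t$-perfectly orientable graphs has a deterministic $(\frac12+\eps)t$-approximation algorithm that runs in time $n^{O_\eps(1)}$. The algorithm is given only the graph.
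\end{theorem}

\begin{proof}
We replace the point constraints by Lov\'asz's semidefinite constraint \cite{Lovasz,GLS}. Introduce a variable $y_{uv}$ for each pair of distinct nonadjacent vertices. Let $M(x,y)$ be the symmetric matrix indexed by $\{0\}\cup V$ with
\[
M_{00}=1,\qquad M_{0v}=M_{vv}=x_v,\qquad
M_{uv}=\begin{cases}0&\text{if }uv\in E,\\ y_{uv}&\text{otherwise}\end{cases}\quad(u\ne v).
\]
Suppose $M(x,y)\succeq0$. Then $x\ge0$. For a clique $K$, the vector that is $1$ at index $0$, $-1$ on $K$ and $0$ elsewhere gives the quadratic form the value $1-x(K)$. So $x(K)\le1$ for every clique, and all entries of $M$ lie in $[-1,1]$. Counting each edge at its tail,
\[
e(U,U)\le\sum_{v\in U}x_v^2+2t\sum_{v\in U}x_v\le(2t+1)\,x(U).
\]
Thus $x$ is $(2t+1)$-sparse.

Let $Q_k$ be the convex set of all $(x,y)$ such that $M(x,y)\succeq0$, $x(V)\ge(1-\gamma)k$, and $x$ satisfies the rank inequalities of order $s$. We claim that $Q_k$ contains a ball of radius $\gamma/(24n^2)$ when $k=\alpha(V)$.

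Let $p^*\in Q_k$ be the point given by a maximum independent set, with $y_{uv}=x_ux_v$. Let $p^\circ$ be the point with all $x_v=a:=1/(2n)$ and $y=0$. For any $(z_0,z)\in\mathbb R\times\mathbb R^V$,
\[
2a|z_0|\Bigl|\sum_vz_v\Bigr|\le\frac34z_0^2+\frac{2a}3\|z\|^2 .
\]
Hence the least eigenvalue of $M(p^\circ)$ is at least $1/(6n)$. At the point $(1-\frac\gamma2)p^*+\frac\gamma2p^\circ$, the least eigenvalue of $M$ is therefore at least $\gamma/(12n)$. The constraint on $x(V)$ and the rank inequality of every nonempty set have slack at least $\gamma/4$ there. Changing each coordinate by at most $\gamma/(24n^2)$ changes $M$ by at most $\gamma/(12n)$ in operator norm, and each $x(W)$ by less than $\gamma/4$. This proves the claim.

For each $k$, run the central-cut ellipsoid method \cite[Chapter~3]{GLS} on $Q_k$ until the ellipsoid has smaller volume than such a ball. This takes polynomially many steps. If a query violates $M\succeq0$, Gaussian elimination yields a rational separating inequality. If it violates the bound on $x(V)$, we return that bound. Otherwise we apply Theorem~\ref{thm:round} with $\Delta=2t+1$, and either return a violated rank inequality or end the run with an independent set. The procedure of Theorem~\ref{thm:round} does not need to know $\Delta$.

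For $k=\alpha(V)$ the ellipsoid always contains the ball, so this run must end with an independent set. Its size is at least $c(1-\gamma)\alpha(V)/(2t+1)$. For small enough $\gamma$ and large enough $t$, the resulting ratio is at most $(\frac12+\eps)t$.
\end{proof}

\end{document}
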